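\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notationdefinition}[lem]{Definition/Notation}
\newtheorem{disc}[lem]{Remark}
\newtheorem{question}[lem]{Question}
\newtheorem{para}[lem]{}

\newcommand{\D}{\mathcal{D}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gdim}{\mathrm{G}\text{-}\!\dim}
\newcommand{\ugdim}{\mathrm{G}^*\!\text{-}\!\dim}
\newcommand{\cidim}{\mathrm{CI}\text{-}\!\dim}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
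\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\from}{\leftarrow}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Upper Gorenstein dimension]{Totally reflexive modules of infinite upper Gorenstein dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exact zero-divisors, Gorenstein dimension, quasi-deformations,
totally reflexive modules, upper Gorenstein dimension, Yoneda algebras}
\subjclass[2020]{13D05, 13D07, 13D09, 13H10, 16S37}

\begin{abstract}
The upper Gorenstein dimension of a finitely generated module $M$ over a
local ring $R$ was introduced by Veliche in 2002. It is finite when, after a
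flat extension, $M$ has finite projective dimension over a Gorenstein
deformation of the ring, and it satisfies $\gdim_R(M)\leq\ugdim_R(M)$.
We prove that this inequality can be strict. Over every field we give an
artinian algebra of length $8$ and a normal Cohen--Macaulay local domain
which have nonfree totally reflexive modules, but over which upper Gorenstein
dimension equals projective dimension. The proof rests on a general criterion:
these last two dimensions agree whenever $\ext_R(k,R)$ is a faithful module
over the Yoneda algebra of the residue field $k$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring and $M$ a nonzero
finitely generated $R$-module. Two invariants express that $M$ resembles a
module over a Gorenstein ring. The Gorenstein dimension $\gdim_R(M)$ of
Auslander and Bridger~\cite{AB} is defined through resolutions by totally
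reflexive modules. Veliche's upper Gorenstein dimension
$\ugdim_R(M)$~\cite{Vel} is modeled on the complete intersection dimension of
Avramov, Gasharov and Peeva~\cite{AGP}. It is finite when some flat local
extension $S$ of $R$ can be written as $Q/I$, with $I$ a Gorenstein ideal, so
that $S\otimes_RM$ has finite projective dimension over $Q$. One has
$$\gdim_R(M)\leq\ugdim_R(M)\leq\cidim_R(M)\leq\pd_R(M),$$
and all the finite terms in this chain are equal. Definitions are recalled in
Section~\ref{sec1}; see~\cite{Avr} for a survey.

Residue fields show that the second and third inequalities can be strict. They
do not decide the first, since $\gdim_R(k)$ and $\ugdim_R(k)$ are both finite
exactly when $R$ is Gorenstein. To our knowledge, it has been unknown since
the appearance of~\cite{Vel} whether the first inequality can be strict. The
question is whether every totally reflexive module arises, after a flat
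extension, from a module of finite projective dimension by the change of rings
just described. Gorenstein homomorphisms do produce many totally reflexive
modules; see Beck~\cite{Beck}. They also give access to the New Intersection
Theorem: Sharif and Yassemi~\cite{SY} prove that a local ring with a nonzero
Cohen--Macaulay module of finite upper Gorenstein dimension is
Cohen--Macaulay.

We answer the question in the negative. The following result is part of
Theorem~\ref{trees}.

\begin{intthm}\label{thmA}
Let $k$ be a field, and set
$$R=k[a,b,c,d]/(a^2,ab,b^2,bc,c^2,cd,d^2)
\qquad\text{and}\qquad M=R/(a+b+c+d).$$
Then $\gdim_R(M)=0$ and $\ugdim_R(M)=\infty$. In fact, every finitely
generated $R$-module of finite upper Gorenstein dimension is free.
\end{intthm}

All the Betti numbers of this module are $1$. Thus, finiteness of Gerko's
polynomial (or lower) complete intersection dimension~\cite{Ger} does not
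imply finiteness of upper Gorenstein dimension either. No example has smaller
embedding dimension; see Remark~\ref{sharp}.

The closest earlier results concern complete intersection dimension.
Totally reflexive modules of finite complexity and infinite complete
intersection dimension appear in work of Veliche~\cite{Vel} and of Jorgensen
and \c{S}ega~\cite{JS}. Avramov, Henriques and \c{S}ega~\cite{AHS} found such
modules among quotients by exact zero-divisors. Their obstruction uses the
central elements of degree two that a regular sequence creates in the homotopy
Lie algebra. A Gorenstein ideal need not create any central elements, so a
different obstruction is required here.

The behavior in Theorem~\ref{thmA} also occurs over normal domains, and it is
generic among algebras with the same Hilbert series. The next two results are
proved in~\ref{proofB} and~\ref{proofC}.

\begin{intthm}\label{thmB}
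Over every field there is a six-dimensional normal Cohen--Macaulay local
domain $T$, the localization of a toric ring, which has a nonfree totally
reflexive module and satisfies $\ugdim_T(M)=\pd_T(M)$ for each finitely
generated $T$-module $M$.
\end{intthm}

\begin{intthm}\label{thmC}
Let $k$ be an algebraically closed field of characteristic different from $2$,
and let $e\geq4$. Let $R=k\oplus k^e\oplus k^{e-1}$ be the graded algebra whose
multiplication $k^e\times k^e\to k^{e-1}$ is given by $e-1$ symmetric matrices.
Assume that their entries on and above the diagonal are algebraically
independent over the prime field. Then $R$ has a nonfree totally reflexive
module, and every finitely generated $R$-module of finite upper Gorenstein
dimension is free.
\end{intthm}

To prove that an upper Gorenstein dimension is infinite, one must exclude all
flat extensions and all Gorenstein ideals. The following criterion does this
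by means of a condition on $R$ alone. It is a consequence of
Theorem~\ref{inert}; see~\ref{proofD}.

\begin{intthm}\label{thmD}
Let $(R,\m,k)$ be a local ring such that $\ext_R(k,R)$ is a faithful right
module over $\ext_R(k,k)$. Then $\ugdim_R(M)=\pd_R(M)$ for each finitely
generated $R$-module $M$.
\end{intthm}

The starting point of the proof is that a Gorenstein homomorphism only shifts
Bass numbers; see Avramov and Foxby~\cite{AF2}, and see Jorgensen and
Leuschke~\cite{JL} for the effect on their growth. Under the faithfulness
hypothesis, this numerical fact forces the derived fibre of $Q\to S$ to split
as a complex of $R$-modules. We verify the hypothesis in Section~\ref{sec3}
by showing that the Bass numbers of our rings grow faster than every proper
graded quotient of the Yoneda algebra.

\section{Complexes and Gorenstein Dimensions}\label{sec1}

Local rings are commutative and noetherian. Throughout, $(R,\m,k)$ and
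$(S,\n,l)$ are local rings, and $E_R$ and $E_S$ are the injective hulls of
their residue fields.

\begin{notationdefinition}\label{series}
We write $\D(S)$ for the derived category of $S$, with homological indexing
and suspension $\shift$. If each homology module of an $S$-complex $X$ has
finite length, and $\HH_n(X)=0$ for $n<0$, we set
$$h_S(X)=\sum_{n\geq0}\operatorname{length}_S(\HH_n(X))\,t^n.$$
The symbol $\preceq$ denotes coefficientwise inequality of power series. The
\emph{Poincar\'e series} of a finitely generated $S$-module $N$ and the
\emph{Bass series} of $S$ are
$$P^S_N=h_S(N\lotimes_Sl)\qquad\text{and}\qquad
I_S=\sum_{n\geq0}\dim_l\ext^n_S(l,S)\,t^n.$$
The series $I_S$ is nonzero.
\end{notationdefinition}

\begin{notationdefinition}\label{yoneda}
We identify $\ext^n_R(X,Y)$ with $\Hom_{\D(R)}(X,\shift^nY)$. Composition makes
$\ext_R(k,k)=\bigoplus_n\ext^n_R(k,k)$ a graded algebra, the \emph{Yoneda
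algebra} of $R$, and it makes $\ext_R(k,R)=\bigoplus_n\ext^n_R(k,R)$ a graded
right module over this algebra. The annihilator of this module is a
homogeneous two-sided ideal.
\end{notationdefinition}

\begin{disc}\label{matlis}
Let $X$ be an $R$-complex whose homology modules are finitely generated and
vanish in all sufficiently negative degrees. Hom-evaluation~\cite[(4.4)]{AF1}
gives isomorphisms, natural in $X\in\D(R)$,
$$\HH_n(E_R\lotimes_RX)\cong\Hom_R(\ext^n_R(X,R),E_R).$$
In particular, $h_R(E_R\lotimes_Rk)=I_R$. By naturality, a morphism
$u\colon k\to\shift^nk$ annihilates $\ext_R(k,R)$ if and only if
$\HH(E_R\lotimes_Ru)=0$.
\end{disc}

\begin{defn}\label{gdim}
A finitely generated $R$-module $G$ is \emph{totally reflexive} if it is the
cokernel of a differential in an exact complex of finite free modules whose
$R$-dual is also exact. The \emph{Gorenstein dimension} $\gdim_R(M)$ is the
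infimum of the lengths of resolutions of $M$ by totally reflexive modules.
\end{defn}

\begin{disc}\label{gfacts}
We use three standard facts from~\cite[Ch.~1]{Chr}. If
$\gdim_R(M)\leq d$, then a $d$th syzygy of $M$ is totally reflexive. If
$\z=z_1,\dots,z_d$ is an $R$-regular sequence and $N\neq0$ is a finitely
generated $R/(\z)$-module, then $\gdim_R(N)=\gdim_{R/(\z)}(N)+d$. Finally, if $G$
is totally reflexive over $R$, then $G/\z G$ is totally reflexive over
$R/(\z)$.
\end{disc}

\begin{defn}\label{ugdim}
A \emph{Gorenstein quasi-deformation} of $R$ is a diagram of local
homomorphisms $R\to S\from Q$ in which the first map is flat, the second is
surjective, $g=\pd_Q(S)$ is finite, and
$\rhom_Q(S,Q)\simeq\shift^{-g}S$ in $\D(S)$. The last two conditions say that
the kernel of $Q\to S$ is a \emph{Gorenstein ideal}, that is, a perfect ideal
for which the last Betti number of $S$ over $Q$ is $1$.
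Following~\cite{Vel}, the \emph{upper Gorenstein dimension} of a finitely
generated $R$-module $M$ is
$$\ugdim_R(M)=\inf\{\pd_Q(S\otimes_RM)-\pd_Q(S)\},$$
where the infimum runs over all Gorenstein quasi-deformations of $R$.
Allowing only kernels generated by regular sequences gives $\cidim_R(M)$.
\end{defn}

The next lemma is a standard estimate. We need to know when it is an equality.

\begin{lem}\label{estimate}
Let $X$ be an $S$-complex as in~\ref{series}. For $j\geq1$, let $\delta_j$ be
the connecting morphism in the exact triangle of soft truncations
$$\shift^j\HH_j(X)\to\tau_{\leq j}X\to\tau_{\leq j-1}X
\xra{\delta_j}\shift^{j+1}\HH_j(X).$$
Let $N$ be an $S$-module such that each $\tor^S_n(N,l)$ is finite dimensional.
\begin{enumerate}[\quad\rm(a)]
\item\label{estimate1}
One has $h_S(N\lotimes_SX)\preceq h_S(N\lotimes_Sl)\,h_S(X)$.
\item\label{estimate2}
If $\n\HH(X)=0$, then equality holds in~\eqref{estimate1} if and only if
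$\HH(N\lotimes_S\delta_j)=0$ for all $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a module $L$ of finite length, induction on the length gives
$$h_S(N\lotimes_SL)\preceq\operatorname{length}_S(L)\,h_S(N\lotimes_Sl),$$
with equality when $\n L=0$. The long exact homology sequences give
$$h_S(N\lotimes_S\tau_{\leq j}X)\preceq
h_S(N\lotimes_S\tau_{\leq j-1}X)+t^jh_S(N\lotimes_S\HH_j(X)),$$
with equality if and only if $\HH(N\lotimes_S\delta_j)=0$. The complexes
$N\lotimes_SX$ and $N\lotimes_S\tau_{\leq j}X$ have the same homology in
degrees at most $j$. Both assertions follow by summing over $j$.
\end{proof}

\section{Splitting the Fibre of a Quasi-Deformation}\label{sec2}

This section contains the proof of Theorem~\ref{thmD}. The conclusion of the
next result says that every module extended from $R$ is inert for $Q\to S$, in
the sense of Lescot~\cite{Les}.

\begin{thm}\label{inert}
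Assume that $\ext_R(k,R)$ is faithful over $\ext_R(k,k)$, and let
$R\to S\from Q$ be a Gorenstein quasi-deformation. For each finitely generated
$R$-module $M$, there is an equality
$$P^Q_{S\otimes_RM}=P^R_M\cdot P^Q_S.$$
\end{thm}

\begin{proof}
Consider the $S$-complex $F=S\lotimes_Ql$. Its homology is annihilated by
$\n$, and $h_S(F)=P^Q_S$. Let $\delta_j$ be the morphisms attached to $F$ in
Lemma~\ref{estimate}.

\textbf{Step 1.} We show that $h_S(E_S\lotimes_SF)=I_S\,h_S(F)$.

Set $g=\pd_Q(S)$. For each $S$-complex $X$, adjointness gives
$$\rhom_S(X,S)\simeq\shift^g\rhom_S(X,\rhom_Q(S,Q))\simeq\shift^g\rhom_Q(X,Q).$$
Hence the lengths of the modules $\ext^n_S(X,S)$ depend only on the
isomorphism class of $X$ in $\D(Q)$. Computing $F$ with a minimal $Q$-free
resolution of $S$ shows that $F\simeq\bigoplus_j\shift^j\HH_j(F)$ in $\D(Q)$.
Each $\HH_j(F)$ is a finite direct sum of copies of $l$, so
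$$\sum_n\operatorname{length}_S(\ext^n_S(F,S))\,t^n=I_S\,h_S(F).$$
Now apply Remark~\ref{matlis} over $S$.

\textbf{Step 2.} Set $E'=S\otimes_RE_R$. Flatness and Remark~\ref{matlis} give
$h_S(E'\lotimes_Sl)=I_R$. We show that $h_S(E'\lotimes_SF)=I_R\,h_S(F)$.

Since $S$ is flat over $R$, the module $E_S$ is injective over $R$. Therefore
the $S$-module $N=\Hom_R(E_R,E_S)$ is flat over $R$. We claim that the
$S$-linear evaluation map $E_R\otimes_RN\to E_S$ is bijective. Put
$E_n=(0:_{E_R}\m^n)$. By Matlis duality, $\Hom_R(E_n,E_R)$ is isomorphic to
$R/\m^n$ and is generated by the inclusion. As $E_n$ is finitely generated,
evaluation is the composite of the isomorphisms
$$E_n\otimes_RN\cong\Hom_R(\Hom_R(E_n,E_R),E_S)\cong(0:_{E_S}\m^n).$$
The claim follows by passing to the direct limit over $n$.

It follows that $E_S\simeq N\lotimes_RE_R\simeq N\lotimes_SE'$. The K\"unneth
formula over $l$ now yields
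$$\tor^S(E_S,l)\cong\tor^S(N,l)\otimes_l\tor^S(E',l).$$
Since $I_R\neq0$, each $\tor^S_n(N,l)$ is finite dimensional, and the series
$p=h_S(N\lotimes_Sl)$ satisfies $I_S=p\,I_R$. Step~1 and two applications of
Lemma~\ref{estimate}\eqref{estimate1} give
\begin{align*}
I_S\,h_S(F)&=h_S(N\lotimes_S(E'\lotimes_SF))\\
&\preceq p\,h_S(E'\lotimes_SF)\\
&\preceq p\,I_R\,h_S(F)\\
&=I_S\,h_S(F).
\end{align*}
Thus equality holds throughout. Cancel the nonzero series $p$.

\textbf{Step 3.} We show that each $\delta_j$ is zero in $\D(R)$.

Step~2 and Lemma~\ref{estimate}\eqref{estimate2} imply
\begin{equation}\label{ghost}\tag{$\dagger$}
\HH(E_R\lotimes_R\delta_j)=\HH(E'\lotimes_S\delta_j)=0
\qquad\text{for all $j\geq1$.}
\end{equation}
Fix $j\geq1$, and assume that $\delta_i=0$ in $\D(R)$ for $1\leq i<j$. The
corresponding triangles split, so
$\tau_{\leq j-1}F\simeq\bigoplus_{i<j}\shift^i\HH_i(F)$ in $\D(R)$. Each
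$\HH_i(F)$ is a $k$-vector space, possibly of infinite dimension. Hence
$\tau_{\leq j-1}F$ is a direct sum of shifts of $k$.

Let $\iota\colon\shift^ik\to\tau_{\leq j-1}F$ be the inclusion of one of these
summands. Fix a $k$-basis of $\HH_j(F)$, and let $\pi\colon\HH_j(F)\to k$ be a
coordinate projection. Up to suspension, the composite
$$u=(\shift^{j+1}\pi)\circ\delta_j\circ\iota$$
is an element of $\ext^{j+1-i}_R(k,k)$. By~\eqref{ghost} and
Remark~\ref{matlis}, it annihilates $\ext_R(k,R)$. Faithfulness gives $u=0$.
The functors $\ext^n_R(k,-)$ commute with direct sums, so varying $\pi$ gives
$\delta_j\circ\iota=0$. Varying $\iota$ gives $\delta_j=0$.

\textbf{Step 4.} Set $M'=S\otimes_RM$. From Step~3 we have
$$\HH(M'\lotimes_S\delta_j)=\HH(M\lotimes_R\delta_j)=0
\qquad\text{for all $j\geq1$.}$$
Since $M'\lotimes_SF\simeq M'\lotimes_Ql$,
Lemma~\ref{estimate}\eqref{estimate2} yields $P^Q_{M'}=P^S_{M'}P^Q_S$.
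Finally, $P^S_{M'}=P^R_M$ because $R\to S$ is flat and local.
\end{proof}

\begin{para}\label{proofD}
\emph{Proof of Theorem~\ref{thmD}.}
We may assume $M\neq0$. The series in Theorem~\ref{inert} have nonnegative
coefficients, and their degrees are the corresponding projective dimensions.
Hence $\pd_Q(S\otimes_RM)-\pd_Q(S)=\pd_R(M)$ for every Gorenstein
quasi-deformation $R\to S\from Q$. \qed
\end{para}

The conclusion of Theorem~\ref{thmD} lifts along regular sequences. This is
used for Theorem~\ref{thmB}.

\begin{prop}\label{deform}
Let $T$ be a local ring and $\z=z_1,\dots,z_d$ a $T$-regular sequence. Set
$R=T/(\z)$, and assume that $\ext_R(k,R)$ is faithful over $\ext_R(k,k)$.
\begin{enumerate}[\quad\rm(a)]
\item\label{deform1}
One has $\ugdim_T(M)=\pd_T(M)$ for each finitely generated $T$-module $M$.
\item\label{deform2}
If $R$ has a nonfree totally reflexive module, then so does $T$.
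\end{enumerate}
\end{prop}

\begin{proof}
\eqref{deform1} Let $T\to S\from Q$ be a Gorenstein quasi-deformation such
that $\pd_Q(S\otimes_TM)$ is finite. It suffices to show that $\pd_T(M)$ is
finite. As $\pd_Q(S)$ is finite, we may replace $M$ by a $d$th syzygy and
assume $\tor^T_{\geq1}(R,M)=0$.

The sequence $\z$ is $S$-regular, and $\overline S=S/\z S$ is flat over $R$.
With $g=\pd_Q(S)$, we have $\pd_Q(\overline S)=g+d$ and
$$\rhom_Q(\overline S,Q)\simeq\rhom_S(\overline S,\shift^{-g}S)
\simeq\shift^{-g-d}\,\overline S.$$
So $R\to\overline S\from Q$ is a Gorenstein quasi-deformation. The Koszul
complex on $\z$ with coefficients in $S\otimes_TM$ resolves
$\overline S\otimes_R(M/\z M)$, so this module has finite projective dimension
over $Q$. Theorem~\ref{thmD} shows that $\pd_R(M/\z M)$ is finite. The
vanishing of Tor gives $\pd_T(M)=\pd_R(M/\z M)$.

\eqref{deform2} Let $G$ be a nonfree totally reflexive $R$-module; then
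$\pd_R(G)=\infty$. Theorem~\ref{inert}, applied to $R\xra{=}R\from T$, gives
$\pd_T(G)=\infty$. By Remark~\ref{gfacts}, a $d$th syzygy of $G$ over $T$ is
totally reflexive, and it is not free.
\end{proof}

\section{Growth of Yoneda Algebras}\label{sec3}

We now give a way to check the hypothesis of Theorem~\ref{thmD}. The notion
of growth tightness is borrowed from group theory; see Grigorchuk and de la
Harpe~\cite{GH}.

\begin{defn}\label{tight}
Let $U=\bigoplus_{n\geq0}U^n$ be a graded $k$-algebra with finite dimensional
components. Its \emph{growth rate} is
$\gamma(U)=\limsup_n(\dim_kU^n)^{1/n}$. We call $U$ \emph{growth tight} if
$\gamma(U/J)<\gamma(U)$ for every nonzero homogeneous two-sided ideal $J$.
\end{defn}

\begin{notationdefinition}\label{short}
Let $e\geq3$. A \emph{short algebra on $e$ generators} is a commutative graded
$k$-algebra $R=k\oplus R_1\oplus R_2$ with $\dim_kR_1=e$ and $\dim_kR_2=e-1$.
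An \emph{exact pair} in $R$ is a pair of elements $x,y\in R_1$ such that
$$xy=0\qquad\text{and}\qquad xR_1=R_2=yR_1.$$
Given a basis $x_1,\dots,x_e$ of $R_1$, we set
$$R^!=k\langle\xi_1,\dots,\xi_e\rangle\Big/
\Big(\sum_{i,j}\phi(x_ix_j)\,\xi_i\xi_j\ \Big|\ \phi\in\Hom_k(R_2,k)\Big).$$
\end{notationdefinition}

The members of an exact pair are exact zero-divisors in the sense of Henriques
and \c{S}ega~\cite{HS}, and the first two parts of the next result are well
known.

\begin{prop}\label{faithful}
Let $R$ be a short algebra on $e$ generators with an exact pair $x,y$.
\begin{enumerate}[\quad\rm(a)]
\item\label{faithful1}
The module $R/(x)$ is totally reflexive, and all its Betti numbers are $1$.
\item\label{faithful2}
One has $\ext_R(k,k)\cong R^!$ and $\gamma(R^!)=e-1$.
\item\label{faithful3}
If $R^!$ is growth tight, then $\ext_R(k,R)$ is faithful over $\ext_R(k,k)$.
\end{enumerate}
\end{prop}

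\begin{proof}
\eqref{faithful1} The ideals $(x)=kx\oplus R_2$ and $(y)=ky\oplus R_2$ have
length $e$, and $R$ has length $2e$. Since $xy=0$, it follows that
$(0:x)=(y)$ and $(0:y)=(x)$. Thus the complex
$$\cdots\xra{x}R\xra{y}R\xra{x}R\xra{y}\cdots$$
and its $R$-dual are exact.

\eqref{faithful2} Set $r=e-1$. There is an exact sequence of graded modules
\begin{equation}\label{ses}\tag{$\ddagger$}
0\to k(-1)^r\to R/(x)\to k\to0.
\end{equation}
By the proof of~\eqref{faithful1}, the space $\tor^R_n(R/(x),k)$ is
concentrated in internal degree $n$. Induction on $n$ using~\eqref{ses} shows
the same for $\tor^R_n(k,k)$, so $R$ is Koszul. The Yoneda algebra of a Koszul
algebra is its quadratic dual, which here is $R^!$, and its Hilbert series is
the reciprocal of that of $R$ evaluated at $-t$; see~\cite[Ch.~2]{PP}. This
series is $1/((1-t)(1-rt))$, so $\gamma(R^!)=r$.

\eqref{faithful3} Put $U=\ext_R(k,k)$ and $V^n=\ext^n_R(k,R)$. The class
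of~\eqref{ses} is a tuple $u_1,\dots,u_r$ of elements of $U^1$. Up to sign, the
connecting map associated to~\eqref{ses} is
$$(V^n)^{\oplus r}\to V^{n+1},\qquad
(v_1,\dots,v_r)\mapsto v_1u_1+\dots+v_ru_r.$$
Because $\ext^{\geq1}_R(R/(x),R)=0$, this map is surjective for $n\geq0$ and
bijective for $n\geq1$. The socle of $R$ contains $R_2$, which has dimension at
least $2$. So the artinian ring $R$ is not self-injective, and $V^1\neq0$.
We conclude that $V^n=V^0U^n$ and $\dim_kV^n\geq r^{n-1}$ for $n\geq1$.
If $J$ is the annihilator of $\bigoplus_nV^n$, then
$$r^{n-1}\leq\dim_kV^0\cdot\dim_k(U/J)^n\qquad\text{for all $n\geq1$.}$$
Hence $\gamma(U/J)\geq r=\gamma(U)$, and growth tightness gives $J=0$.
\end{proof}

The next lemma adapts a familiar fact from symbolic dynamics: forbidding one
more word in an irreducible shift of finite type lowers the
entropy~\cite[\S4.4]{LM}.

\begin{lem}\label{words}
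Let $U=k\langle\xi_1,\dots,\xi_e\rangle/(f_1,\dots,f_{e-1})$, where the $f_s$
are nonzero and homogeneous of degree two. Let $\{1,\dots,e\}=A\sqcup B$ be a
partition with $|A|,|B|\geq2$. Assume that, for some ordering of the letters,
the lexicographically largest words of $f_1,\dots,f_{e-1}$ are distinct and
have the form $\xi_a\xi_b$ with $a\in A$ and $b\in B$. Then $\gamma(U/J)<e-1$
for every nonzero homogeneous two-sided ideal $J$.
\end{lem}

\begin{proof}
Set $r=e-1$. Call a word \emph{normal} if it contains none of the $r$ leading
words as a factor, that is, as a block of consecutive letters. The
lexicographic order on words of a given length is compatible with
multiplication, so the normal words span $U$. We may assume $J\neq U$. Write a
nonzero homogeneous element of $J$ as a linear combination of normal words,
and let $w$ be the largest word that occurs. Then $U/J$ is spanned by the
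normal words that do not contain $w$ as a factor. We bound the number $a_n$ of
such words of length $n$.

Let $C$ be the $e\times e$ integer matrix with $C_{ij}=1$ if $\xi_i\xi_j$ is a
leading word, and $C_{ij}=0$ otherwise. Let $\mathbf1$ be the column of ones,
and set $W=\mathbf1\mathbf1^{\mathsf T}-C$. Normal words are the walks in the
directed graph with adjacency matrix $W$. This graph contains every arrow
within $A$, every arrow within $B$, and every arrow from $B$ to $A$. It also
contains an arrow from $A$ to $B$, because
$$|A||B|-r=(|A|-1)(|B|-1)>0.$$
It is therefore strongly connected. Since $C^2=0$ and
$\mathbf1^{\mathsf T}C\mathbf1=r$, we have
$$\det(I-tW)=\det(I+tC)\,\big(1-t\,\mathbf1^{\mathsf T}(I-tC)\mathbf1\big)
=(1-t)(1-rt).$$
By the Perron--Frobenius theorem, there is a vector $v$ with positive real
entries such that $Wv=rv$.

Consider the Markov chain on the letters with uniform initial distribution
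and transition probabilities $W_{ij}v_j/(rv_i)$. The probability that its first
$n$ letters form a given normal word $\xi_{i_1}\cdots\xi_{i_n}$ is
$$\frac{1}{e}\cdot\frac{v_{i_n}}{r^{n-1}v_{i_1}}\geq c\,r^{-n}$$
for a constant $c>0$. As the graph is strongly connected and $w$ is normal,
there are an integer $L\geq1$ and a number $0<\epsilon<1$ with the following
property: whatever the current letter is, the next $L$ letters contain $w$ with
probability at least $\epsilon$. By the Markov property, the first $n$ letters
avoid $w$ with probability at most $(1-\epsilon)^{\lfloor(n-1)/L\rfloor}$.
Hence
$$a_n\leq c^{-1}r^n(1-\epsilon)^{\lfloor(n-1)/L\rfloor},$$
and so $\gamma(U/J)\leq r(1-\epsilon)^{1/L}<r$.
\end{proof}

For Theorem~\ref{thmC}, we pass this bound from a special fibre to a generic
one.

\begin{lem}\label{generize}
Let $\mathcal O$ be a valuation ring with fraction field $k$ and residue field
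$\kappa$. Let $\mathcal U$ be a graded $\mathcal O$-algebra whose components are
finitely generated modules, and let $r>0$. If every proper graded quotient
algebra of $\kappa\otimes_{\mathcal O}\mathcal U$ has growth rate less than
$r$, then the same holds for $k\otimes_{\mathcal O}\mathcal U$.
\end{lem}

\begin{proof}
Let $u$ be a nonzero element of $k\otimes_{\mathcal O}\mathcal U^n$. The image
of $\mathcal U^n$ in this vector space is finitely generated and torsion-free,
hence free. After scaling $u$, we may assume that it is part of a basis of
this image. Any preimage $\widetilde u\in\mathcal U^n$ of $u$ is then nonzero in
$\kappa\otimes_{\mathcal O}\mathcal U$. Set
$\mathcal V=\mathcal U/(\widetilde u)$. Nakayama's lemma gives
$$\dim_k(k\otimes_{\mathcal O}\mathcal V^m)\leq
\dim_\kappa(\kappa\otimes_{\mathcal O}\mathcal V^m)\qquad\text{for all $m$.}$$
Thus the quotient of $k\otimes_{\mathcal O}\mathcal U$ by $(u)$ has growth rate
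less than $r$.
\end{proof}

\section{Modules of Infinite Upper Gorenstein Dimension}\label{sec4}

Our first examples are attached to trees. For related constructions of exact
zero-divisors from bipartite graphs, see Atkins and Vraciu~\cite{AV}.

\begin{notationdefinition}\label{treering}
Let $k$ be a field and $\Gamma$ a tree on the vertices $1,\dots,e$, where
$e\geq3$. Let $R_\Gamma$ be the quotient of $k[x_1,\dots,x_e]$ by the squares
of the variables and by the products $x_ix_j$ for which $\{i,j\}$ is not an
edge. The tree is a \emph{star} if one vertex lies on every edge.
\end{notationdefinition}

Theorem~\ref{thmA} is the case of the next result in which $\Gamma$ is the
path with consecutive vertices $c,a,d,b$.

\begin{thm}\label{trees}
Set $R=R_\Gamma$ and $x=x_1+\dots+x_e$. The module $R/(x)$ is totally
reflexive, and all its Betti numbers are $1$.
\begin{enumerate}[\quad\rm(a)]
\item\label{trees1}
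If $\Gamma$ is not a star, then every finitely generated $R$-module of finite
upper Gorenstein dimension is free. In particular, $\ugdim_R(R/(x))=\infty$.
\item\label{trees2}
If $\Gamma$ is a star, then $\gdim_R(M)=\ugdim_R(M)=\cidim_R(M)$ for each
finitely generated $R$-module $M$.
\end{enumerate}
\end{thm}

\begin{proof}
A tree has $e-1$ edges and no triangles, so $R$ is a short algebra on $e$
generators. Let $A\sqcup B$ be the bipartition of $\Gamma$, and set
$y=\sum_{a\in A}x_a-\sum_{b\in B}x_b$. Two variables from the same part have
product zero, so $xy=0$. For $z=\sum_ic_ix_i$, we have
$$xz=\sum(c_b+c_a)x_ax_b\qquad\text{and}\qquad yz=\sum(c_b-c_a)x_ax_b,$$
where the sums run over the edges $\{a,b\}$ with $a\in A$ and $b\in B$. As
$\Gamma$ is connected, multiplication by $x$ and by $y$ both have
one-dimensional kernel on $R_1$. Hence $x,y$ is an exact pair, and the first
assertion is Proposition~\ref{faithful}\eqref{faithful1}.

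\eqref{trees1} Here $|A|,|B|\geq2$. The relations of $R^!$ are
$\xi_a\xi_b+\xi_b\xi_a$, one for each edge. Order the letters so that those
indexed by $A$ are larger than those indexed by $B$. Lemma~\ref{words} and
Proposition~\ref{faithful}\eqref{faithful2} show that $R^!$ is growth tight.
By Proposition~\ref{faithful}\eqref{faithful3} and Theorem~\ref{thmD}, a module
of finite upper Gorenstein dimension has finite projective dimension. Since
$R$ is artinian, such a module is free.

\eqref{trees2} Say that vertex $1$ lies on every edge. Then $R=Q/(x_1^2)$,
where $Q=k[\![x_1,\dots,x_e]\!]/(x_2,\dots,x_e)^2$, and $x_1$ is $Q$-regular.
Assume that $\gdim_R(M)$ is finite. By Remark~\ref{gfacts}, some syzygy $G$ of
$M$ over $Q$ is totally reflexive, and $G/x_1G$ is totally reflexive over
$\overline Q=Q/(x_1)$. The maximal ideal of $\overline Q$ has square zero, so the
first syzygy in a minimal free resolution of $G/x_1G$ is $k^s$ for some
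$s\geq0$. Now $\ext^1_{\overline Q}(k^s,\overline Q)=0$, and $\overline Q$ is
not self-injective because $e\geq3$. So $s=0$, and $G$ is free. Thus
$\pd_Q(M)$ is finite, and hence so is $\cidim_R(M)$.
\end{proof}

\begin{disc}\label{sharp}
If $\edim(R)-\depth(R)\leq3$, then $\gdim_R(M)=\ugdim_R(M)$ for all finitely
generated $M$. This follows from a theorem of Avramov, Iyengar, Nasseh and
Sather-Wagstaff~\cite[\S5]{AINS}: let $Q$ be a complete local ring with
algebraically closed residue field and $\edim(Q)-\depth(Q)\leq3$ which has no
embedded deformation; if two finitely generated $Q$-modules have only finitely
many nonzero Tor modules, then one of them has finite projective dimension.

Indeed, after completing $R$ and enlarging its residue field, we obtain a flat
extension $S$ that is the quotient of such a ring $Q$ by a regular sequence.
We may assume that $R$ is not Gorenstein; then neither is $Q$, and a dualizing
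complex $D$ of $Q$ has infinite projective dimension. If $\gdim_R(M)$ is
finite, then $M'=S\otimes_RM$ has finite Gorenstein dimension over $Q$, so
$D\lotimes_QM'$ has bounded homology~\cite[Ch.~3]{Chr},~\cite{AF3}. Applying
the theorem to $M'$ and a high syzygy of $D$ gives $\pd_Q(M')<\infty$.
\end{disc}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
Consider the ladder of ten indeterminates
$$Y=\begin{pmatrix}
 &Y_{12}&Y_{13}&Y_{14}\\
Y_{21}&Y_{22}&Y_{23}&Y_{24}\\
Y_{31}&Y_{32}&Y_{33}&
\end{pmatrix}.$$
Let $I\subset k[Y]$ be generated by the seven $2\times2$ minors contained in
$Y$, and let $T$ be the localization of $k[Y]/I$ at its homogeneous maximal
ideal. Order the positions by declaring $(i,j)\leq(p,q)$ when $i\geq p$ and
$j\leq q$. They form a distributive lattice of rank $5$, and the seven minors
are its Hibi relations. By~\cite{Hibi}, the ring $k[Y]/I$ is a normal
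Cohen--Macaulay toric domain of dimension $6$.

Let $\z$ be the sequence
$$Y_{31},\quad Y_{14},\quad Y_{21}-Y_{32},\quad Y_{22}-Y_{33},\quad
Y_{23}-Y_{12},\quad Y_{24}-Y_{13},$$
and set $R=T/(\z)$. Writing $x_j$ for the class of $Y_{2j}$, the minors become
$$x_1^2,\quad x_1x_2,\quad x_2^2-x_1x_3,\quad x_2x_3-x_1x_4,\quad
x_3^2-x_2x_4,\quad x_3x_4,\quad x_4^2.$$
The graded algebra with these relations has basis $x_1x_3,\,x_1x_4,\,x_2x_4$ in
degree two. In it one has $(x_1+x_4)(x_1-x_4)=0$ and
$$(x_1\pm x_4)x_2=\pm x_2x_4,\qquad(x_1\pm x_4)x_3=x_1x_3,\qquad
(x_1\pm x_4)x_4=x_1x_4.$$
Thus every element of degree two is a multiple of $x_1+x_4$. Both $x_1$ and
$x_4$ annihilate the three basis elements, so the algebra vanishes in degree
three, and it equals its localization $R$. Hence $R$ is a short algebra on four
generators with exact pair $x_1+x_4,\,x_1-x_4$. In particular, $\z$ is a system
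of parameters of the Cohen--Macaulay ring $T$, so it is $T$-regular.

The relations of $R^!$ are
\begin{gather*}
\xi_1\xi_3+\xi_2\xi_2+\xi_3\xi_1,\qquad
\xi_2\xi_4+\xi_3\xi_3+\xi_4\xi_2,\\
\xi_1\xi_4+\xi_2\xi_3+\xi_3\xi_2+\xi_4\xi_1.
\end{gather*}
For the ordering $\xi_1>\xi_2>\xi_3>\xi_4$, their leading words are
$\xi_1\xi_3$, $\xi_2\xi_4$ and $\xi_1\xi_4$. Lemma~\ref{words} applies with
$A=\{1,2\}$ and $B=\{3,4\}$. Proposition~\ref{faithful} then shows that
$\ext_R(k,R)$ is faithful over $\ext_R(k,k)$ and that $R$ has a nonfree totally
reflexive module. Proposition~\ref{deform} completes the proof. \qed
\end{para}

The existence of the element $x$ in the next proof is due to
Conca~\cite{Con}; we include an argument for our case.

\begin{para}\label{proofC}
\emph{Proof of Theorem~\ref{thmC}.}
Let $k_0$ be the prime field of $k$, and let $b_1,\dots,b_{e-1}$ be the given
symmetric bilinear forms. The $e-1$ quadrics $b_s(X,X)$ have a common zero $x$
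in $\mathbb P^{e-1}(k)$. Consider the tuples of forms that have a common zero
$z$ at which the linear forms $b_s(z,-)$ are dependent. They form a closed
subset, defined over $k_0$, of the space of all tuples. This subset does not
contain the tuple with quadrics $X_s^2-X_e^2$ for $1\leq s<e$. By algebraic
independence, it does not contain $(b_1,\dots,b_{e-1})$. Therefore $x^2=0$ and
$xR_1=R_2$, that is, $x,x$ is an exact pair. By
Proposition~\ref{faithful}\eqref{faithful1}, the module $R/(x)$ is totally
reflexive and not free.

Let $P\subset k$ be the polynomial ring over $k_0$ generated by the matrix
entries. Let $\Gamma$ be a path on $e$ vertices; it is not a star because
$e\geq4$. Specializing the entries to the structure constants of $R_\Gamma$
defines a maximal ideal $\mathfrak p$ of $P$. Choose a valuation ring
$\mathcal O$ with fraction field $k$ that dominates $P_{\mathfrak p}$, and let
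$\kappa$ be its residue field. The relations
$\sum_{i,j}(b_s)_{ij}\xi_i\xi_j$ define a graded $\mathcal O$-algebra
$\mathcal U$. Its generic fibre is $R^!$, and its special fibre is the algebra
$R_\Gamma^!$ formed over $\kappa$. Lemmas~\ref{words} and~\ref{generize} show
that every proper graded quotient of $R^!$ has growth rate less than $e-1$.
Now apply Proposition~\ref{faithful} and Theorem~\ref{thmD}. \qed
\end{para}

Gorenstein dimension is unchanged by flat local base change. The preceding
proof shows that upper Gorenstein dimension behaves differently.

\begin{cor}\label{ascent}
There are a finite flat local homomorphism $H\to R$ and a finitely generated
$H$-module $N$ such that $\ugdim_H(N)=0$ and $\ugdim_R(R\otimes_HN)=\infty$.
\end{cor}

\begin{proof}
Take $R$ and $x$ as in~\ref{proofC}. Set $H=k[t]/(t^2)$ and $N=k$, and map $t$
to $x$. The equality $(0:_Rx)=(x)$ says that $R$ is free over $H$. The ring $H$
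is artinian and Gorenstein, so $\ugdim_H(k)=0$. The module
$R\otimes_Hk=R/(x)$ is not free, so Theorem~\ref{thmC} applies.
\end{proof}

In both cases of Theorem~\ref{trees}, upper Gorenstein dimension agrees with
complete intersection dimension. We do not know how far this extends.

\begin{question}
Let $(R,\m)$ be a local ring with $\m^3=0$ that is not Gorenstein. Does one
have $\ugdim_R(M)=\cidim_R(M)$ for each finitely generated $R$-module $M$?
\end{question}

\end{document}
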